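\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}
\def\fg{\mathfrak{g}}\def\fd{\mathfrak{d}}\def\fp{\mathfrak{p}}
\def\fl{\mathfrak{l}}\def\fk{\mathfrak{k}}\def\fb{\mathfrak{b}}
\def\cA{\mathscr{A}}\def\cG{\mathscr{G}}\def\cH{\mathscr{H}}
\def\cL{\mathscr{L}}\def\cJ{\mathscr{J}}\def\cF{\mathscr{F}}
\def\sT{\mathsf{T}}\def\vac{|0\rangle}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
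\newtheorem{nolabel}{ }[section]
\newtheorem{ex}[nolabel]{Example}
\newtheorem{rem}[nolabel]{Remark}
\numberwithin{equation}{nolabel}
\setenumerate[1]{label={\alph*)}}

\begin{document}
\title{On operator products and mirror symmetry for nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the operator products of the Hamiltonian sigma-model on an arbitrary nilmanifold with a gerbe, in all winding sectors. They are sums over solutions of Riemann--Hilbert problems, and we prove that they are convergent, single-valued and associative. We then classify the resulting algebras: every isomorphism preserving the currents is a chain of T-dualities followed by a gauge transformation. As an application, every mirror symmetry between nilmanifolds comes from T-duality.
\end{abstract}

\section{Introduction}

\begin{nolabel}
In the Hamiltonian approach to the sigma-model, the cotangent bundle of the loop space of the target is quantized before a metric is chosen. For a torus the result is the vertex algebra of the lattice of windings and momenta. The isomorphisms between toroidal theories, mirror symmetry included, were determined by Kapustin and Orlov \cite{KO}; see \cite[Theorem 1]{AH1} for the Hamiltonian version.

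Aldi and Heluani began the corresponding program for nilmanifolds with flux. For the Heisenberg nilmanifold and its T-dual, a $3$-torus with a gerbe, they constructed the states in all winding sectors and found multi-valued dilogarithmic correlators. They asked which algebraic structure these states carry, and whether T-dual targets carry isomorphic ones \cite[\S1.2]{AH1}. In \cite{AH2} they identified the states of the Kodaira--Thurston manifold with those of a gerby $4$-torus, compatibly with the currents and with $N=2$ super-conformal structures. This is an identification of modules. It does not involve the product of two winding states.

We answer both questions for all nilmanifolds and all fluxes, and prove the converse to the second. Let $M=\Gamma\backslash G$ be a nilmanifold with a gerbe of invariant curvature. A zero mode is a section of a line bundle over the space of closed one-parameter orbits in $M$. We define the product of zero modes $f_1,\dots,f_n$ placed at $z_1,\dots,z_n\in\C$ by
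\[
F_z(f_1,\dots,f_n)(\ell)=\sum_{\varphi}\Hol(\varphi)\,f_1(\ev_1\varphi)\cdots f_n(\ev_n\varphi).
\]
Here $\varphi$ runs over the holomorphic maps $\C\setminus\{z_1,\dots,z_n\}\to\Gamma\backslash G_\C$ with logarithmic ends whose end at infinity is the loop $\ell$, and $\Hol$ is the holonomy of the gerbe. For non-abelian $\Gamma$ the sum is in general infinite, and the braid group permutes its polylogarithmic terms. There are two main results.
\begin{enumerate}
\item (Theorem \ref{no:main}.) The sum converges on a dense space of zero modes and extends to all descendants. The resulting $n$-point products are single-valued, holomorphic and symmetric, and they have a convergent operator product expansion.
\item (Theorem \ref{no:classification}.) Every isomorphism between two such algebras, in the sense of \ref{no:iso}, is a chain of at most $\dim M$ T-dualities along circles followed by a gauge transformation. Conversely, every such chain is an isomorphism.
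\end{enumerate}
The properties in a) are modelled on the geometric axioms for a vertex algebra \cite{Huang,Bru}, except that essential singularities are allowed on the diagonals. Statement b) is the analogue for nilmanifolds of the theorem of Kapustin and Orlov. We work in genus zero and, as in \cite{AH1,AH2}, we do not study the time evolution defined by a metric.
\end{nolabel}

\begin{nolabel}
The closest earlier results concern three-dimensional targets. Villarreal \cite{Vil} found trilogarithms in the commutators of coordinate fields on Heisenberg nilmanifolds with flux. Rodr\'iguez Morales \cite{RM} showed, for the two targets of \cite{AH1}, that the zero-winding sector acts on the full space of states, in one case by logarithmic fields. The logarithmic vertex algebras of \cite{BV} do not include polylogarithms. T-duality of current algebras and of chiral de Rham complexes is studied in \cite{HM,LM}, and the geometry of T-dual nilmanifolds in \cite{BGS}. To our knowledge, associative products of arbitrary winding states had not been constructed for any nilmanifold other than a torus without flux.

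Several ideas are borrowed. Correlators are expressed through holomorphic maps in \cite{FLN}. The relation between the Knizhnik--Zamolodchikov (KZ) and Schlesinger equations is due to Reshetikhin and Harnad \cite{Res,Har}. The unipotent Riemann--Hilbert problem is classical; see \cite{Hain}. Our zero modes are a subclass of Goodman's entire vectors \cite{Good}, and the passage to descendants follows Tsuchiya and Kanie \cite{TK}.
\end{nolabel}

\begin{nolabel}
Section \ref{sec:loops} describes the zero modes. Their products are constructed in Section \ref{sec:curves} and extended to all states in Section \ref{sec:products}. Section \ref{sec:T} contains the classification. In Section \ref{sec:mirror} we add fermions and deduce the consequences for mirror symmetry.
\end{nolabel}

\section{Straight loops on a nilmanifold}\label{sec:loops}

\begin{nolabel}
Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\fg$, let $\Gamma\subset G$ be a lattice, and give $M=\Gamma\backslash G$ its invariant probability measure. A \emph{background} is such an $M$ together with a $U(1)$-gerbe with connection $\cG$ whose curvature $H$ is left-invariant, so that $H\in\wedge^3\fg^*$. By Nomizu's theorem every class in $H^3(M,\Z)$ arises in this way.

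We use the gerbe through its transgression \cite{Gaw,Bry}. This consists of a Hermitian line bundle $\cL$ with connection $\nabla$ on the loop space, and of a unitary map
\[
\Hol(\varphi):\cL_{\ell_1}\otimes\dots\otimes\cL_{\ell_n}\to\cL_\ell
\]
for each map $\varphi$ to $M$ of a compact oriented surface with incoming boundary loops $\ell_j$ and outgoing loop $\ell$. The holonomy is compatible with gluing and with diffeomorphisms, and for cylinders it is parallel transport. A homotopy relative to the boundary multiplies it by $\exp(\frac{\ii}{2\pi}\int H)$, where the integral is taken over the homotopy. Over constant loops $\cL$ is canonically trivial. The \emph{$B$-field transform} of $\cG$ by a $2$-form $\omega$ has the same lines, holonomy $\exp(\frac{\ii}{2\pi}\int\varphi^*\omega)\Hol(\varphi)$ and curvature $H+d\omega$.

Put $M_\C=\Gamma\backslash G_\C$. The map $(x,\xi)\mapsto xe^{\ii\xi}$ identifies $M\times\fg$ with $M_\C$, so $M_\C$ retracts onto $M$. We pull $\cG$ back to $M_\C$ and transform it by the complex $2$-form given by the homotopy formula, so that its curvature is the holomorphic extension of $H$. The properties above, other than unitarity, continue to hold.
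\end{nolabel}

\begin{nolabel}\label{no:straight}
Write $u^X=\exp(X\log u)$. A \emph{straight loop} is a pair $\ell=(x,X)\in M_\C\times\fg_\C$ with $xe^{2\pi\ii X}=x$, regarded as the loop $u\mapsto xu^X$, $|u|=1$. If $x=\Gamma g$, the condition says that $\gamma=ge^{2\pi\ii X}g^{-1}$ lies in $\Gamma$. The straight loops form a covering space $S_\C$ of $M_\C$, with one component $Z_\Gamma(\gamma)\backslash G_\C$ for each conjugacy class. The real loops, with $x\in M$ and $X\in\ii\fg$, form a covering space $S$ of $M$, which inherits a measure. The group $G_\C$ acts on $S_\C$ by $(x,X)g=(xg,\Ad_{g^{-1}}X)$. On $S_\C$ the connection $\nabla$ is holomorphic, and its curvature on $\xi,\xi'\in\fg$ is $H(\xi,\xi',X)$.

Let $\fd=\fg\oplus\fg^*$, with the pairing $(\xi,\alpha)=\alpha(\xi)$ for which both summands are isotropic. Its bracket is the twisted Dorfman bracket of invariant sections of $TM\oplus T^*M$:
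\[
[\xi,\xi']_\fd=[\xi,\xi']+H(\xi,\xi',\cdot),\qquad[\xi,\alpha]=\ad^*_\xi\alpha,\qquad[\alpha,\alpha']=0.
\]
This is a nilpotent Lie algebra with an invariant pairing. Let $D$ be its simply connected group. We let $\xi\in\fg$ act on sections of $\cL$ by $\nabla_\xi$, and $\alpha\in\fg^*$ by multiplication by $\alpha(X)$. The curvature formula shows that this is a faithful representation of $\fd$. It comes from complete vector fields on the total space of $\cL$, and so integrates to a unitary representation $\pi$ of $D$ on $L^2(S,\cL)$. For a torus with flux this is the space of zero modes of \cite{AH1,AH2}.

A $B$-field transform by an invariant form $\omega$ replaces $\nabla_\xi$ by $\nabla_\xi+\omega(\xi,X)$. Thus it only changes the choice of an isotropic complement to $\fg^*$ in $\fd$.
\end{nolabel}

\begin{nolabel}\label{no:filtration}
Consider a basis $\{e_a\}$ of $\fd$ which is a union of mutually orthogonal hyperbolic pairs $\{e_a,e_{a'}\}$, together with numbers $s_a\in(0,1)$ such that
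\begin{equation}\label{eq:admissible}
s_a+s_{a'}=1,\qquad s_a+s_b+s_c<1\quad\text{whenever }([e_a,e_b],e_c)\neq0.
\end{equation}
Then $[e_a,e_b]$ only involves those $e_c$ with $s_c>s_a+s_b$. We call the filtration of $\fd$ by the spans of $\{e_a:s_a\geq s\}$ \emph{admissible}.

Admissible filtrations exist. Take a basis of $\fg$ adapted to the lower central series, together with its dual basis, and give a vector of depth $k$ in $\fg$ the number $\varepsilon(2k-1)$, with $\varepsilon$ small.

From now on we fix an arbitrary admissible filtration. Any two isotropic flags in $\fd$ are split by a common hyperbolic basis. After a $B$-field transform we may therefore assume that $\{e_a\}$ consists of a basis $\{e_i\}$ of $\fg$ and its dual basis $\{e^i\}$. We shall see in \ref{no:holonomy} that this transform does not affect the products.

For $\eta=\sum\eta^ae_a\in\fd_\C$ put $|\eta|=\sum|\eta^a|^{1/s_a}$. Throughout, $C$ and $c$ denote positive constants which may change from line to line. By \eqref{eq:admissible}, a fixed Lie polynomial $Q$ satisfies
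\begin{equation}\label{eq:gauge}
|Q(\eta_1,\dots,\eta_n)|\leq C(1+|\eta_1|+\dots+|\eta_n|).
\end{equation}
This applies in particular to the group law.

For $0<\rho<1$, let $\cA^\rho$ be the Banach space of those $f\in L^2(S,\cL)$ for which $\eta\mapsto\pi(e^\eta)f$ extends to an entire function on $\fd_\C$ with
\[
\|f\|_\rho=\sup_\eta e^{-|\eta|^\rho}\|\pi(e^\eta)f\|<\infty.
\]
Our space of zero modes is $\cA=\bigcup_{\rho<1}\cA^\rho$. It depends only on $\pi$ and on the filtration. Convergence and holomorphy in $\cA$ are understood in some $\cA^\rho$. The same definition, applied to the action of $D^n$ on $L^2(S^n,\cL^{\boxtimes n})$, gives a space $\cA_n\supset\cA^{\otimes n}$.
\end{nolabel}

\begin{nolabel}\label{no:entire}
Give $e_a$ the \emph{weight} $1-s_a$, and give a word in the $e_a$ the sum of the weights of its letters. Let $\fp\subset U(\fd_\C)$ be the span of the words of weight at most $1$. By \eqref{eq:admissible} there is an $\varepsilon>0$ such that the commutator of two words is a combination of words whose weight is at most the sum of the two weights minus $1+\varepsilon$. Hence $\fp$ is a finite-dimensional nilpotent Lie algebra, and its adjoint action on $U(\fd_\C)$ is locally nilpotent. Let $P$ be its simply connected group.

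The same construction applies to $\fd^n$. In that case $\fp$ contains the elements
\[
\Omega_{jk}=\sum_ae_a^{(j)}e_{a'}^{(k)},
\]
where the superscript indicates the factor.

\begin{lem*}
The space $\cA$ is dense in $L^2(S,\cL)$ and stable under $U(\fd)$. For $p\in\fp$ and $f\in\cA$ the series $\sum p^mf/m!$ converges absolutely in $\cA$, and defines a holomorphic action of $P$. The same holds for $\cA_n$.
\end{lem*}

\begin{proof}
We first show that a smooth vector $f$ lies in $\cA$ if and only if there are $\rho<1$ and $C$ with
\begin{equation}\label{eq:gevrey}
\|wf\|\leq C^kk^{\rho k}\quad\text{for all $k\geq1$ and all words $w$ of weight at most $k$.}
\end{equation}
For $w=e_{a_1}\cdots e_{a_m}$ put $\sigma=\sum s_{a_j}$ and $k=\lceil m-\sigma\rceil$. The numbers $m,\sigma,k$ are comparable.

Let $f\in\cA^\rho$ and $R=k^{1/\rho}$. If $|\zeta_j|\leq R^{s_{a_j}}/m$, then $\prod_je^{\zeta_je_{a_j}}=e^\eta$ with $|\eta|\leq CR$. Indeed, the Campbell--Hausdorff formula has $O(m^r)$ terms of degree $r$, and each contributes $O(R^{s_c}m^{-r})$ to $\eta^c$. Cauchy's inequality now gives
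\[
\|wf\|\leq C^km^mR^{-\sigma}\leq C^kk^{m-\sigma/\rho}.
\]
Since $m-\sigma/\rho\leq k-(1/\rho-1)\sigma$, this is \eqref{eq:gevrey} with a new $\rho<1$.

Conversely, assume \eqref{eq:gevrey} and put $R=1+|\eta|$. The expansion of $\eta^mf/m!$ has at most $C^m$ terms. For some fixed $\varepsilon>0$, each has norm at most
\[
C^mR^\sigma m^{\rho(m-\sigma)-m}\leq C^m(R/m^{1+\varepsilon})^\sigma.
\]
The exponential series therefore decays geometrically beyond $m=CR^{1/(1+\varepsilon)}$, and its sum is $O(\exp R^{\rho'})$ for any $\rho'>1/(1+\varepsilon)$. Both implications come with bounds.

Condition \eqref{eq:gevrey} is stable under $U(\fd)$. For $p$ in a bounded subset of $\fp$ it gives
\[
\|wp^mf\|/m!\leq C^{k+m}k^{\rho k}m^{\rho m}/m!,
\]
which is summable in $m$. This proves the assertions about $P$.

For density, choose $\delta>0$ so that the numbers $\tilde s_a=s_a+\delta$ are less than $1$ and $[e_a,e_b]$ only involves $e_c$ with $\tilde s_c\geq\tilde s_a+\tilde s_b$. Let $|\cdot|_\sim$ be the corresponding version of $|\cdot|$. For every $p>1$ there is a non-zero entire function bounded by $C\exp(-c|x|^p+C|y|^p)$ at $x+\ii y$ \cite[IV.8]{GS}. Multiplying it by its conjugate, we may assume it non-negative on $\R$. Taking products of such functions and rescaling, we obtain an approximate identity on $D$ consisting of entire functions $\psi$ with
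\[
|\psi(e^\zeta)|\leq C\exp(-c|\operatorname{Re}\zeta|_\sim+C|\operatorname{Im}\zeta|_\sim).
\]
Let $e^\zeta=e^{-\eta}e^\xi$ with $\xi$ real. Every monomial in $\operatorname{Im}\zeta$ contains a coordinate of $\eta$, so Young's inequality gives $|\operatorname{Im}\zeta|_\sim\leq\varepsilon|\xi|_\sim+C_\varepsilon(1+|\eta|_\sim)$ for every $\varepsilon>0$. Also $|\xi|_\sim\leq C(1+|\zeta|_\sim+|\eta|_\sim)$. Hence
\[
|\psi(e^{-\eta}e^\xi)|\leq C\exp(-c|\xi|_\sim+C|\eta|_\sim).
\]
It follows that $\pi(\psi)v$ is an entire vector of growth $\exp(C|\eta|_\sim)$ for every $v$. Since $|\eta|_\sim\leq C(1+|\eta|^\rho)$ for some $\rho<1$, it lies in $\cA$.
\end{proof}
\end{nolabel}

\begin{nolabel}
Since $S$ covers a compact manifold, the Sobolev inequality holds uniformly on $S$. Each $f\in\cA^\rho$ therefore extends to a holomorphic section on $S_\C$, and Cauchy's inequality gives $|(\pi(e^\eta)f)(\ell)|\leq C\|f\|_\rho\exp(C|\eta|^\rho)$ for $\ell\in S$.

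Given $\ell=(x,X)\in S$, define $\alpha\in\fg^*_\C$ by $\alpha_i=\overline{X^i}|X^i|^{1/s_i-2}$, with $\alpha_i=0$ if $X^i=0$. Then $\alpha(X)=|\alpha|=|X|$. Applying the last bound to $e^\alpha e^\eta$, we obtain
\begin{equation}\label{eq:pointwise}
|(\pi(e^\eta)f)(\ell)|\leq C\|f\|_\rho\exp\bigl(C(|\eta|+|X|)^\rho-|X|\bigr).
\end{equation}
The same estimate holds on $S^n$. By Cauchy's inequality it also holds after applying a fixed element of the enveloping algebra to $\pi(e^\eta)f$.
\end{nolabel}

\section{Holomorphic curves}\label{sec:curves}

\begin{nolabel}\label{no:RH}
We recall the local form of a Fuchsian equation in a simply connected complex nilpotent group. Suppose that $\varphi^{-1}d\varphi$ is holomorphic on a disc, except for a simple pole at $u=0$ with residue $X$. Then
\begin{equation}\label{eq:frobenius}
\varphi=g\,u^Xq(u)
\end{equation}
for a constant $g$ and a unique holomorphic $q$ with $q(0)=1$. There are no resonances, because $\ad X$ is nilpotent.

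Let $\Conf_n$ be the space of $n$-tuples of distinct points of $\C$. A \emph{curve} with punctures $z\in\Conf_n$ is a holomorphic map $\varphi:\C\setminus\{z_1,\dots,z_n\}\to M_\C$ such that
\[
\varphi^{-1}d\varphi=\sum_jX_j\frac{dt}{t-z_j},\qquad X_j\in\fg_\C.
\]
By \eqref{eq:frobenius} we have $\varphi(z_j+u)=x_ju^{X_j}q_j(u)$ near $z_j$. Near infinity $\varphi(t)=x\,t^Xq_\infty(1/t)$, where $X=\sum X_j$. Since $\varphi$ is single-valued, its \emph{ends} $\ev_j\varphi=(x_j,X_j)$ and $\ev_\infty\varphi=(x,X)$ are straight loops.

\begin{lem*}
Fix $z$, a straight loop $\ell=(\Gamma g,X)$ and a standard system of paths from $+\infty$ to the punctures. Monodromy identifies the curves having $\ev_\infty\varphi=\ell$ with the tuples $(\gamma_1,\dots,\gamma_n)\in\Gamma^n$ whose product is $ge^{2\pi\ii X}g^{-1}$. Put
\[
W_j=\tfrac1{2\pi\ii}\Ad_{g^{-1}}\log\gamma_j,\qquad\ell_j=(\Gamma g,W_j).
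\]
Then $\ev_j\varphi=\ell_je^{\eta_j}$, where $\eta_j$ is a Lie polynomial in $W_1,\dots,W_n$. Its coefficients are locally holomorphic in $z$ and do not depend on $G$.
\end{lem*}

\begin{proof}
For arbitrary residues, let $\Phi$ be the $G_\C$-valued solution equal to $t^Xq_\infty(1/t)$ near $+\infty$. At the end of the $j$-th path it equals $e^{\eta_j}u^{X_j}q_j(u)$. Here $\eta_j$ is a Lie polynomial in the residues, with iterated integrals as coefficients. The monodromy around $z_j$ is $e^{2\pi\ii W_j}$, where $W_j=\Ad(e^{\eta_j})X_j$ is $X_j$ plus brackets. By nilpotency the map $(X_j)\mapsto(W_j)$ has an inverse of the same form. Finally, $\Gamma g\Phi$ is single-valued exactly when each $ge^{2\pi\ii W_j}g^{-1}$ lies in $\Gamma$.
\end{proof}

Thus $\varphi\mapsto(z,\ev_\infty\varphi)$ makes the set of curves a covering space of $\Conf_n\times S_\C$.
\end{nolabel}

\begin{nolabel}\label{no:holonomy}
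Near $z_j$ a curve is the restriction to $v=u$ of the holomorphic map
\[
\Psi_j(u,v)=x_ju^{X_j}q_j(v).
\]
The restriction of $\Psi_j$ to $|u|=1$, $v=0$ is the loop $\ev_j\varphi$. Remove a small disc $|u|<\varepsilon$ from the curve and attach a \emph{collar}. This is the image under $\Psi_j$ of the cylinder $v=\tau u$, where $|u|=\varepsilon$ and $0\leq\tau\leq1$, followed by the annulus $v=0$, $\varepsilon\leq|u|\leq1$. Do the same at infinity, with $u=t$ and $v=\tau/u$. The resulting surface defines
\[
\Hol(\varphi):\textstyle\bigotimes_j\cL_{\ev_j\varphi}\to\cL_{\ev_\infty\varphi}.
\]
This does not depend on $\varepsilon$, because the holomorphic $3$-form $H$ pulls back to zero on a complex surface. If $X_j=0$, the collar is just the disc that was removed, so the puncture may be erased.

\begin{lem*}
The map $\Hol(\varphi)$ is parallel along every holomorphic family of curves. It is unchanged by invariant $B$-field transforms.
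\end{lem*}

\begin{proof}
Let $a$ be a complex parameter, moving along a path. We must show that $H$ has zero integral over the $3$-chain swept out by the surface. The parts swept out by the curve and by the annuli lie in holomorphic images of complex surfaces, and contribute nothing.

For the cylinders, write $x_j=\Gamma g_j$. Then $g_ju^{X_j}=u^Wg_j$, where $e^{2\pi\ii W}\in\Gamma$, so $W$ is independent of $a$. Hence $\Psi_j^{-1}d\Psi_j$ is a combination of $da$, $dv$ and $du/u$ with coefficients holomorphic in $(a,v)$. Therefore
\[
\Psi_j^*H=h(a,v)\,da\,dv\,du/u
\]
with $h$ holomorphic. On $v=\tau u$ this equals $h\,da\,d\tau\,du$. On $v=\tau/u$ it equals $h\,da\,d\tau\,du/u^2$. In both cases the integral over the circle vanishes by Cauchy's theorem.

The same argument without $a$ shows that an invariant $2$-form has zero integral over the surface.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:KZ}
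For a holomorphic section $f$ of $\cL^{\boxtimes n}$ put
\[
E(\varphi)f=\Hol(\varphi)\,f(\ev_1\varphi,\dots,\ev_n\varphi).
\]
These functionals are $\fd$-equivariant. For $\fg$ this follows from Lemma \ref{no:holonomy}, applied to the right translates of $\varphi$. For $\fg^*$ it is the relation $X=\sum X_j$.

\begin{lem*}
When the punctures move and $\ev_\infty\varphi$ stays fixed,
\begin{equation}\label{eq:KZ}
\partial_{z_j}E(\varphi)=E(\varphi)\sum_{k\neq j}\frac{\Omega_{jk}}{z_j-z_k}.
\end{equation}
\end{lem*}

\begin{proof}
The $\fg_\C$-valued function $b(t)=\varphi^{-1}\partial_{z_j}\varphi$ is single-valued. Write $\varphi^{-1}d\varphi=A(t)dt$ and differentiate the local forms $u^Wg_kq_k(u)$. For $k\neq j$ we find that $b$ is regular at $z_k$, with value $g_k^{-1}\partial_{z_j}g_k$. At $z_j$ the function $b+A$ is regular, with value $g_j^{-1}\partial_{z_j}g_j$. Finally $b(\infty)=0$.

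Hence $b=-X_j/(t-z_j)$. So $\ev_k\varphi$ moves along $X_j/(z_j-z_k)$ for $k\neq j$, and $\ev_j\varphi$ moves along $\sum_{k\neq j}X_k/(z_j-z_k)$. Since $\Omega_{jk}$ acts as $\nabla^{(j)}_{X_k}+\nabla^{(k)}_{X_j}$ and the holonomy is parallel, the lemma follows.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:convergence}
We define the product of zero modes by
\begin{equation}\label{eq:F}
(F_zf)(\ell)=\sum_{\ev_\infty\varphi=\ell}E(\varphi)f,\qquad f\in\cA_n,
\end{equation}
where the sum is over curves with punctures $z$. No choice of paths or branches enters this formula.

\begin{prop*}
The series \eqref{eq:F} converges absolutely and locally uniformly on $\Conf_n\times S_\C$. It defines $\fd$-equivariant bounded maps $F_z:\cA_n^\rho\to\cA^{\rho'}$ for $\rho<\rho'<1$, which are holomorphic in $z$ and satisfy \eqref{eq:KZ}.
\end{prop*}

\begin{proof}
First let $\ell=(\Gamma g,X)$ be real, with $g$ in a compact set that covers $M$. Use the notation of Lemma \ref{no:RH} and put $r=1+\sum|W_j|$. The loops $\ell_j$ are real, and $|\eta_j|\leq Cr$ by \eqref{eq:gauge}. Let $\Sigma$ be the surface defining $\Hol(\varphi)$, extended by the cylinders $\ell_je^{\tau\eta_j}$, $0\leq\tau\leq1$. Then
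\[
E(\varphi)f=\Hol(\Sigma)\,(\pi(e^\eta)f)(\ell_1,\dots,\ell_n),\qquad\eta=(\eta_1,\dots,\eta_n).
\]

To bound $\Hol(\Sigma)$, let $G^{\rm fr}$ be the free nilpotent Lie group on generators $y_1,\dots,y_n$, of the same class as $G$. Let $\Gamma^{\rm fr}$ be the lattice generated by the $e^{y_j}$. The tuple $(e^{y_j})$ defines a curve, and hence a surface $\Sigma^{\rm fr}$ with real boundary, in $\Gamma^{\rm fr}\backslash G^{\rm fr}_\C$. Let $\chi:G^{\rm fr}\to G$ be the homomorphism with $y_j\mapsto2\pi\ii W_j$. Then $\Sigma$ is the image of $\Sigma^{\rm fr}$ under $a\mapsto\Gamma g\chi(a)$.

Retracting $\Sigma^{\rm fr}$ to the real locus sweeps out a compact $3$-chain $V$, which does not depend on $g$ or on the $\gamma_j$. Real surfaces have unitary holonomy, so
\[
\log|\Hol(\Sigma)|\leq\Bigl|\int_V\chi^*H\Bigr|.
\]
The coefficients of the invariant form $\chi^*H$ are values of $H$ on triples of Lie monomials in the $W_j$. The $e_i$-coordinate of such a monomial is $O(r^{s_i})$. By \eqref{eq:admissible} the coefficients are therefore $O(r^{\rho_0})$ for some $\rho_0<1$. Together with \eqref{eq:pointwise}, this gives
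\begin{equation}\label{eq:term}
|E(\varphi)f|\leq C\|f\|_\rho\exp(Cr^{\rho_0}+Cr^\rho-r),
\end{equation}
locally uniformly in $z$.

The set $\log\Gamma$ lies in a lattice of $\fg$, so the right side is summable over all of $\Gamma^n$, uniformly in $g$. This bounds the sum of $|F_zf|$ over each fibre of $S\to M$. Hence $\|F_zf\|_{L^2}\leq C\|f\|_\rho$.

Now let $e^\zeta\in D_\C$ act diagonally. By \eqref{eq:gauge}, $\|\pi(e^\zeta)f\|_{\rho'}\leq C\|f\|_\rho\exp(C|\zeta|^\rho)$. Applying the preceding estimates to $\pi(e^\zeta)f$ and using equivariance, we obtain convergence on all of $S_\C$ and the required bound in $\cA^{\rho'}$. Holomorphy and \eqref{eq:KZ} hold term by term.
\end{proof}

For $n=0$ the product is the \emph{vacuum} $\vac$, equal to $1$ on constant loops and to $0$ elsewhere. For $n=1$ it is the identity. If $f_0$ is supported on constant loops, erasing a puncture gives
\begin{equation}\label{eq:multiplication}
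F_{(\zeta,0)}(f_0\otimes f)(x,X)=f_0(x\zeta^X)f(x,X).
\end{equation}
This already shows that essential singularities at $\zeta=0$ occur.
\end{nolabel}

\begin{nolabel}\label{no:gluing}
Let $z\in\Conf_n$ and $w\in\Conf_m$, and put
\[
z(\lambda)=(z_1,\dots,z_{n-1},z_n+\lambda w_1,\dots,z_n+\lambda w_m),\qquad
\lambda_0=\frac{\min_{j<n}|z_j-z_n|}{\max_k|w_k|}.
\]
Along $z(\lambda)$, equation \eqref{eq:KZ} reads $\lambda\partial_\lambda E=E(\Omega+\lambda\Xi(\lambda))$. Here $\Omega$ is the sum of the $\Omega_{kk'}$, $k<k'$, among the last $m$ factors, and $\Xi$ is $\fp$-valued and holomorphic for $|\lambda|<\lambda_0$. By \eqref{eq:frobenius}, applied in the group $P$, the equation has a fundamental solution $\lambda^\Omega U(\lambda)$ with $U$ holomorphic on this disc and
\begin{equation}\label{eq:U}
U(0)=1,\qquad\lambda U'=U(\Omega+\lambda\Xi)-\Omega U.
\end{equation}

\begin{prop*}
For $0<\lambda<\lambda_0$ we have $F_{z(\lambda)}=F_z(1\otimes F_w)\,\lambda^\Omega U(\lambda)$ on $\cA_{n-1+m}$. The double sum defining $F_z(1\otimes F_w)$ converges absolutely.
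\end{prop*}

\begin{proof}
We prove the identity term by term; absolute convergence then follows from \ref{no:convergence}. By \eqref{eq:KZ} the terms are invariant under translation of the punctures, so we may assume $z_n=0$.

A term on the right is a functional $E(\varphi^0,\varphi^1)$. Here $\varphi^0$ has punctures $z$ and a prescribed end at infinity, while $\varphi^1$ has punctures $w$ and $\ev_\infty\varphi^1=\ev_n\varphi^0=(x',X')$. By Lemma \ref{no:RH}, these pairs correspond bijectively to the curves $\varphi_\lambda$ with punctures $z(\lambda)$: both are labelled by the same $n-1+m$ monodromies.

The curve $\varphi^1_\lambda(t)=\varphi^1(t/\lambda)\lambda^{X'}$ has punctures $\lambda w$ and the same end at infinity as $\varphi^1$. By \eqref{eq:KZ},
\[
E(\varphi^0,\varphi^1_\lambda)=E(\varphi^0,\varphi^1)\lambda^\Omega,\qquad E(\varphi_\lambda)=E_0\lambda^\Omega U(\lambda)
\]
for some continuous functional $E_0$. Since $\ad\Omega$ is nilpotent, $\lambda^\Omega U(\lambda)\lambda^{-\Omega}\to1$ in $P$ as $\lambda\to0$. Thus $E_0=\lim E(\varphi_\lambda)\lambda^{-\Omega}$, and it remains to show that this limit is $E(\varphi^0,\varphi^1)$.

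Call a quantity \emph{tame} if it is $O(|\log\lambda|^p)$ for some $p$, and \emph{small} if it is $O(\lambda^{1/2}|\log\lambda|^p)$ for some $p$. Remove a fixed neighbourhood of infinity, discs of fixed radius about $z_1,\dots,z_{n-1}$, and discs of radius $c\lambda$ about the $\lambda w_k$. In the metric $|dt|/(|t|+\lambda)$ the remaining surface has tame diameter and area. So the iterated integrals in Lemma \ref{no:RH} are tame. By nilpotency, the solutions with tame residues are tame, and so are the coefficients of the polynomial map from monodromies to residues.

Let $\Phi_\lambda$ be the $G_\C$-valued solution which has the residues of $\varphi^0$ at $z_1,\dots,z_{n-1}$ and those of $\varphi^1_\lambda$ at the $\lambda w_k$, and which is normalized like $\varphi^0$ at infinity. The residues of $\varphi^1_\lambda$ are tame and add up to $X'$. Therefore:
\begin{enumerate}
\item on $|t|\geq\lambda^{1/2}$, the Maurer--Cartan forms of $\Phi_\lambda$ and $\varphi^0$ differ by a tame multiple of $\lambda\,dt/t^2$;
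\item on $|t|\leq\lambda^{1/2}$, those of $\Phi_\lambda$ and $\varphi^1_\lambda$ differ by a bounded multiple of $dt$;
\item on $|t|=\lambda^{1/2}$, both $\varphi^0$ and $\varphi^1_\lambda$ are small perturbations of $x't^{X'}$.
\end{enumerate}
Integrating, we see that $\Phi_\lambda$ is a $C^1$-small perturbation of $\varphi^0$ in region a) and of $\varphi^1_\lambda$ in region b). In particular its monodromies differ from those of $\varphi_\lambda$ by small amounts. Hence so do its residues, and $\varphi_\lambda$ is a $C^1$-small perturbation of $\Phi_\lambda$. The same comparisons hold for the factors $q_j$, and so for the ends and the collars.

Glue the surfaces of $\varphi^0$ and $\varphi^1_\lambda$, cutting both along $|t|=\lambda^{1/2}$. The two straight annuli cancel, and by c) the two cylinders between them have small width. The glued surface and that of $\varphi_\lambda$ are therefore joined by a homotopy of small width and tame area, over which $H$ has small integral. So $E(\varphi_\lambda)$ and $E(\varphi^0,\varphi^1_\lambda)$, regarded as points of the dual of $\cL^{\boxtimes(n-1+m)}$, are at small distance from each other.

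Finally, $e^{\tau\Omega}$ acts on such points by parallel transport along a polynomial flow. It translates the $k$-th of the last $m$ loops by $e^{-\tau X_k}e^{\tau\sum X_{k'}}$, where the sum is over these loops. For $\tau=-\log\lambda$ it keeps small distances small, and it sends $E(\varphi^0,\varphi^1_\lambda)$ to $E(\varphi^0,\varphi^1)$. This identifies the limit.
\end{proof}
\end{nolabel}

\begin{ex}
Let $G$ be abelian and fix three windings $X_1,X_2,X_3$. Then $[\Omega_{12},\Omega_{23}]=-H(X_1,X_2,X_3)$ is a scalar. Integrating \eqref{eq:KZ} and using Proposition \ref{no:gluing}, we find for $0<y<1$
\[
F_{(0,y,1)}=F_{(0,1)}(F_{(0,1)}\otimes1)\exp\bigl(\Omega_{12}\log y+\Omega_{23}\log(1-y)-H(X_1,X_2,X_3)L(y)\bigr),
\]
where $L$ is the Rogers dilogarithm. The last term is the dilogarithmic factor of \cite{AH1}. The left side is single-valued, so the monodromy of $L$ is cancelled by that of the other two terms.
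\end{ex}

\section{Operator products}\label{sec:products}

\begin{nolabel}\label{no:ward}
Consider the affine algebra with brackets $[a_m,b_n]=[a,b]_{m+n}+m(a,b)\delta_{m,-n}$, where $a_m=at^m$ and $a,b\in\fd_\C$. For a $\fd$-module $V$, let $\Ind V=\bigoplus_{N\geq0}(\Ind V)_N$ be the induced module, in which the positive modes annihilate $V=(\Ind V)_0$. Let $\overline{\Ind}\,V$ be the product of its levels, and $\pr_N$ the projection to level $N$. The \emph{space of states} is
\[
\cH=\Ind\cA,\qquad\overline\cH=\overline{\Ind}\,\cA.
\]
It contains the affine vertex algebra $V^1(\fd)=\Ind\C\vac$. The Killing form of $\fd$ vanishes, so the Sugawara construction gives a Virasoro action of central charge $2\dim M$. On level zero, $L_{-1}=\sum_a(e_a)_{-1}(e_{a'})_0$.

Let $V$ be a $\fd^n$-module, $V'$ a $\fd$-module and $z\in\Conf_n$. A map $Y:\Ind V\to\overline{\Ind}\,V'$ satisfies the \emph{Ward identities} if
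\[
(ar)_\infty Y(v)=\sum_jY\bigl((ar)^{(j)}_{z_j}v\bigr)
\]
for all $a\in\fd$ and all rational functions $r(t)$ regular on $\C\setminus\{z_j\}$. The subscripts denote the Laurent expansions in $t$ at infinity and in $t-z_j$ at $z_j$.

\begin{lem*}
Every equivariant map $\mu:V\to V'$ is the level-zero component of a unique solution $Y^\mu_z$ of the Ward identities. In PBW bases, each component of $Y_z^\mu$ has the form $\mu\circ u(z)$. Here $u(z)\in U(\fd^n_\C)$ is rational and regular on $\Conf_n$, and does not depend on $V$, $V'$ or $\mu$.
\end{lem*}

\begin{proof}
By the residue theorem, the same central extension of the algebra of rational currents acts on both sides. By partial fractions and the PBW theorem, $\Ind V$ is induced from the subalgebra $\fd[t]$, which acts on $V$ by evaluation at the $z_j$. So solutions correspond to $\fd[t]$-equivariant maps $V\to\overline{\Ind}\,V'$. It suffices to show that the natural map from $\overline{\Ind}\,V'$ to the coinduced module $\operatorname{Hom}(U(t\fd[t]),V')$ is given, on each level, by an invertible matrix over $U(\fd_\C)$.

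An entry of this matrix is obtained by moving a monomial $m^+$ in $p$ positive modes through a monomial $m^-$ in negative modes. Let $\sigma(m^\pm)$ be the sum of the numbers $s_a$ over the letters of $m^\pm$. In each resulting term the letters are partitioned into blocks, and each block produces either a zero mode or a central term. Every block contains a letter of $m^+$. By \eqref{eq:admissible}, the $s_a$ in a block add up to at most $1$, with equality only for the contraction of two single letters.

A non-zero entry therefore has $\sigma(m^-)\leq p-\sigma(m^+)$, and when equality holds only simple contractions contribute. The right side is the value of $\sigma$ on the monomial dual to $m^+$. So the matrix is triangular, and its diagonal consists of the non-zero constants of the Heisenberg pairing.
\end{proof}

Differentiating the Ward identities shows that $\partial_{z_j}Y^\mu_z-Y^\mu_zL_{-1}^{(j)}$ satisfies them too. The identity with $r=1/(t-z_j)$ computes its level-zero component. For $\mu$ independent of $z$ we obtain
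\begin{equation}\label{eq:translation}
\partial_{z_j}Y_z^\mu=Y_z^\mu L_{-1}^{(j)}-\sum_{k\neq j}\frac{Y_z^{\mu\Omega_{jk}}}{z_j-z_k}.
\end{equation}
\end{nolabel}

\begin{nolabel}\label{no:main}
We define the operator products $Y_z:\cH^{\otimes n}\to\overline\cH$ by $Y_z=Y_z^{F_z}$.

\begin{thm*}
For every background and every admissible filtration, the following hold.
\begin{enumerate}
\item $Y_z$ is a single-valued holomorphic function of $z\in\Conf_n$. It is invariant under simultaneous permutations of the points and the states.
\item $Y_\emptyset=\vac$ and $Y_{(0)}$ is the identity. An insertion of $\vac$ may be omitted. Moreover
\[
\partial_{z_j}Y_z=Y_zL_{-1}^{(j)},\qquad Y_{(\zeta,0)}(a_{-1}\vac,v)=\sum_{k\in\Z}\zeta^{-k-1}a_kv.
\]
\item Let $v\in\cH^{\otimes(n-1)}$ and $v'\in\cH^{\otimes m}$. If $\max_k|w_k|<\min_{j<n}|z_j-z_n|$, then
\[
Y_{(z_1,\dots,z_{n-1},z_n+w_1,\dots,z_n+w_m)}(v,v')=\sum_{N\geq0}Y_z\bigl(v,\pr_NY_w(v')\bigr).
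\]
Each PBW component of the series converges absolutely in $\cA$.
\end{enumerate}
\end{thm*}

\begin{proof}
Part a) follows from \ref{no:convergence} and Lemma \ref{no:ward}. In b), the statements about the vacuum hold on level zero because punctures with $X_j=0$ can be erased, and they extend by uniqueness. The first formula follows from \eqref{eq:translation} and the KZ equation for $F_z$. The second is the Ward identity with $r=1/(t-\zeta)$.

For c), we use the notation of \ref{no:gluing}, so that $\lambda_0>1$. Take $v'$ of pure level $N'$. For an equivariant map $\mu$, uniqueness gives
\[
\pr_NY^\mu_{\lambda w}(v')=\lambda^{N-N'}\pr_NY^\mu_w(v').
\]
Hence
\[
Z^\mu_\lambda(v,v')=\sum_NY_z\bigl(v,\pr_NY^\mu_{\lambda w}(v')\bigr)
\]
is a formal Laurent series in $\lambda$.

This series satisfies the Ward identities at $z(\lambda)$, expanded in $\lambda$. For $r=(t-z_n-\lambda w_k)^{-p}$, expand $r$ in powers of $\lambda/(t-z_n)$, apply the identities for $Y_z$ to each term, and then apply the identity for $Y^\mu_{\lambda w}$. For $r$ a polynomial or a power of $1/(t-z_j)$ with $j<n$, apply the identity for $Y_z$, and then those for $Y^\mu_{\lambda w}$ to each term of the Taylor expansion of $r$ at $z_n$. Consequently $Z^\mu_\lambda$ is obtained from its level-zero component by the formulas of Lemma \ref{no:ward}.

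By the same lemma, this component is $F_z(1\otimes\mu)\widetilde U(\lambda)$, for a power series $\widetilde U$ with coefficients in $U(\fd_\C^{n-1+m})$ and constant term $1$. The series is universal. It can be computed in the regular representation, with $F_z$ and $\mu$ replaced by identity maps. By \eqref{eq:translation},
\[
\lambda\partial_\lambda Z^\mu_\lambda=Z^\mu_\lambda\sum_k\lambda w_kL_{-1}^{(n-1+k)}-Z_\lambda^{\mu\Omega}.
\]
On level zero this says that $\widetilde U$ satisfies \eqref{eq:U}. Since $\ad\Omega$ is locally nilpotent, the operator $N+\ad\Omega$ is injective for $N\geq1$, so \eqref{eq:U} has only one formal solution. Thus $\widetilde U$ is the Taylor series of $U$.

Now take $\mu=F_w$. By Lemma \ref{no:entire} and Proposition \ref{no:gluing}, $F_z(1\otimes F_w)U(\lambda)f$ is holomorphic in $|\lambda|<\lambda_0$, with values in $\cA$, for every $f\in\cA_{n-1+m}$. Therefore $Z_\lambda^\mu$ converges absolutely for $0<|\lambda|<\lambda_0$. Its sum is the solution of the Ward identities at $z(\lambda)$ with level-zero component $F_z(1\otimes F_w)U(\lambda)$. At $\lambda=1$ this component is $F_{z(1)}$, by Proposition \ref{no:gluing}.
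\end{proof}
\end{nolabel}

\section{T-duality}\label{sec:T}

\begin{nolabel}\label{no:iso}
An \emph{isomorphism} between the theories of two backgrounds is a pair $(\iota,\Theta)$. Here $\iota:\fd\to\fd'$ is an isometric isomorphism of Lie algebras, and $\Theta:L^2(S,\cL)\to L^2(S',\cL')$ is a unitary map intertwining the representations through $\iota$. We require that the induced map $\cH\to\cH'$ preserve all operator products, for some admissible filtration of $\fd$ and its image in $\fd'$. By Lemma \ref{no:ward}, this is equivalent to $\Theta F_z=F'_z\Theta^{\otimes n}$ for all $n$ and $z$.

A \emph{gauge transformation} consists of an isomorphism $G\simeq G'$, an equivariant diffeomorphism $M\simeq M'$, and an isomorphism of $\cG'$ with an invariant $B$-field transform of $\cG$. By Lemma \ref{no:holonomy} it induces an isomorphism of theories.
\end{nolabel}

\begin{nolabel}\label{no:dual}
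Let $e_0\in\fg$ be a non-zero central element such that $e^{2\pi e_0}$ generates $\Gamma\cap\exp(\R e_0)$. It generates a free action of a circle $T$ on $M$. The quotient $B$ is a nilmanifold with Lie algebra $\fb=\fg/\R e_0$. Choose $\theta\in\fg^*$ with $\theta(e_0)=1$.

A \emph{T-dual} is a background $(\hat M,\hat\cG)$ with similar data $\hat e_0,\hat T,\hat\theta$ over the same base $B$, together with an isomorphism on $M\times_B\hat M$ between $\hat\cG$ and the $B$-field transform of $\cG$ by $\theta\wedge\hat\theta$. This is the T-duality of \cite{BEM,CG}, refined to gerbes with connection as in \cite{KV,Wal}. We include a proof of existence, since we need the dual to be a background in our sense.

\begin{lem*}
A T-dual always exists.
\end{lem*}

\begin{proof}
A gerbe with connection is determined up to isomorphism by its holonomy $h$, a differential character \cite{CS}. For a loop $c$ in $B$, let $T\times c$ be the torus over it. The function $c\mapsto h(T\times c)^{-1}$ is a differential character on $B$. It defines a circle bundle $\hat M\to B$ with connection $\hat\theta$ such that
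\[
d\hat\theta=H(e_0,\cdot,\cdot),\qquad\exp\Bigl(\ii\oint_{\hat c}\hat\theta\Bigr)=h(T\times c)^{-1}
\]
for each loop $\hat c$ over $c$. The horizontal lifts of invariant vector fields and the vertical generator frame $\hat M$, and they span a central extension of $\fb$. So $\hat M$ is a nilmanifold.

Let $h_1$ be the holonomy of the transform of $\cG$ by $\theta\wedge\hat\theta$. Its curvature is invariant and is annihilated by $e_0$, and $h_1(T\times\hat c)=1$ for all $\hat c$. We must show that $h_1$ is pulled back from $\hat M$.

Its characteristic class has zero integral along $T$, so by the Gysin sequence that class is a pullback. Dividing $h_1$ by a pulled-back character, we may assume $h_1=\exp(\frac{\ii}{2\pi}\int\beta)$ with $d\beta$ basic. Averaging over $T$ changes $\beta$ by an exact form, so we may take $\beta=\beta_2+\theta\wedge\beta_1$ with $\beta_1$ and $\beta_2$ basic. Triviality on the tori $T\times\hat c$ means that $\ii\beta_1=d\log f$ for some $f:\hat M\to U(1)$. Up to sign, the character of $\theta\wedge\beta_1$ is then the pullback of the Cheeger--Simons product of $f$ with the circle bundle $M\times_B\hat M\to\hat M$ and its connection $\theta$.
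\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:T}
Use $\theta$ and $\hat\theta$ to regard $\fb\oplus\fb^*$ as a subspace of both $\fd$ and $\hat\fd$. Let $\iota:\fd\to\hat\fd$ be the isometry which is the identity on this subspace and sends $e_0\mapsto-\hat\theta$ and $\theta\mapsto-\hat e_0$.

\begin{prop*}
There is a unitary map $\sT$ such that $(\iota,\sT)$ is an isomorphism of theories for every admissible filtration.
\end{prop*}

\begin{proof}
A straight loop in $M\times_B\hat M$ is a pair $(\ell,\hat\ell)$ lying over the same loop in $B$, and likewise for curves. The isomorphism of gerbes gives unitary maps $\kappa:\cL_\ell\to\hat\cL_{\hat\ell}$. By \ref{no:straight} and Lemma \ref{no:holonomy},
\begin{equation}\label{eq:kappa}
\hat\nabla_\xi\,\kappa=\kappa\bigl(\nabla_\xi+\theta(\xi)\hat\theta(\hat X)-\hat\theta(\xi)\theta(X)\bigr),\qquad
\kappa\Hol(\varphi)=\Hol(\hat\varphi)\,\kappa^{\otimes n}.
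\end{equation}

The straight loops of $M$ over a given straight loop of $B$ form a family of $T$-orbits $O$, on which $\theta(X)$ runs through a coset of $\ii\Z$. The same holds for the $\hat T$-orbits $\hat O$. Given $\hat\ell\in\hat O$ and a vector $\hat v\in\hat\cL_{\hat\ell}$, the section $\kappa^{-1}\hat v$ on $O$ is an eigenvector of $\nabla_{e_0}$ with eigenvalue $-\hat\theta(\hat X)$, by \eqref{eq:kappa}. As $\hat O$ varies, these sections give the Fourier basis of $L^2(O,\cL)$.

Thus a section $f$ has one Fourier component $f_q$ for each pair $q=(O,\hat O)$ lying over the same loop of $B$. By symmetry, so does a section on $\hat S$. By \eqref{eq:kappa}, $\kappa f_q(\ell)$ does not depend on $\ell\in O$, and as a function of $\hat\ell$ it is an eigenvector of $\hat\nabla_{\hat e_0}$ with eigenvalue $-\theta(X)$. The formula
\begin{equation}\label{eq:T}
(\sT f)_q(\hat\ell)=\kappa f_q(\ell)
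\end{equation}
therefore defines a unitary map.

This map intertwines $e_0$ with $-\hat\theta$ and $\theta$ with $-\hat e_0$. It commutes with $\fb^*$. It also commutes with the flows of the horizontal vector fields, since $\kappa$ is parallel along them. As the representations are faithful, $\iota$ preserves brackets. Hence $\sT^{\otimes n}\cA_n=\hat\cA_n$, and on these spaces \eqref{eq:T} extends holomorphically to complex loops.

Now let $f\in\cA_n$ and expand it along $T^n$ in each term of \eqref{eq:F}. The resulting double sum converges absolutely. Indeed, in the proof of \ref{no:convergence} the expansion is that of $\pi(e^\eta)f$ along a real $T^n$-orbit, because $\Ad(e^{\eta_j})e_0-e_0\in\fg^*_\C$ acts by a scalar on the orbit. The sum of the moduli of the Fourier coefficients is bounded by a constant times the supremum of $|\prod_j(1-(e_0^{(j)})^2)\pi(e^\eta)f|$ on this orbit. So \eqref{eq:term} still applies.

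Fix $\varphi$. By Lemma \ref{no:RH}, its projection to $B_\C$ lifts to a curve $\hat\varphi$ in $\hat M_\C$. Any two lifts differ by a map $a\prod(t-z_j)^{m_j}$ into $\hat T_\C=\C^*$, with $a\in\C^*$ and $m_j\in\Z$. The Fourier components of $f$ at the ends of $\varphi$ are thus labelled by the lifts $\hat\varphi$ modulo constants. Since $\hat X=\sum\hat X_j$, the term labelled by $\hat\varphi$ contributes to the Fourier component of $F_zf$ determined by $\ev_\infty\hat\varphi$. For $\ell\in O$ and $\hat\ell\in\hat O$ we obtain
\[
(F_zf)_q(\ell)=\sum_{(\varphi,\hat\varphi)}\Hol(\varphi)\,f_{q_1,\dots,q_n}(\ev_1\varphi,\dots,\ev_n\varphi).
\]
The sum is over the curves in the complexification of $M\times_B\hat M$ with end $(\ell,\hat\ell)$ at infinity, and $q_j$ is the pair of orbits of the $j$-th end.

The same curves index the terms of $(\hat F_z\sT^{\otimes n}f)_q(\hat\ell)$. By \eqref{eq:kappa} and \eqref{eq:T}, the map $\kappa$ matches the two sums term by term.
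\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:rigidity}
We next show that the theory, together with the ideal $\fg^*\subset\fd$, determines the background.

\begin{lem*}
An isomorphism $(\iota,\Theta)$ with $\iota(\fg^*)=\fg'^*$ is induced by a gauge transformation.
\end{lem*}

\begin{proof}
The map $\iota$ identifies $\fg=\fd/\fg^*$ with $\fg'$. After a $B$-field transform we may assume that $\iota$ is the identity, so that $H=H'$.

The vectors fixed by $\fg^*$ are the sections supported on constant loops. They form $L^2(M)$, and by \eqref{eq:multiplication} the product on $\cA\cap L^2(M)$ is pointwise multiplication. This algebra is uniformly dense in $C(M)$, by the smoothing used in \ref{no:entire}. Since $\Theta$ conjugates its multiplication operators to those of $\cA'\cap L^2(M')$, it extends to a $G$-equivariant isomorphism of algebras $C(M)\simeq C(M')$. We may therefore identify $M$ with $M'$ so that $\Theta$ is the identity on $L^2(M)$. Then $S=S'$.

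By \eqref{eq:multiplication} with $\zeta=1$, the map $\Theta$ commutes with multiplication by $C(M)$. It also commutes with multiplication by the functions $e^{\alpha(X)}$. Together these separate the points of $S$, and so generate $L^\infty(S)$. Hence $\Theta$ is multiplication by a unitary section $\kappa$ of $\operatorname{Hom}(\cL,\cL')$. By $G$-equivariance $\kappa$ is parallel, and so it extends to $S_\C$.

Fix $z\in\Conf_2$ and a real loop $\ell$. For a curve with $\ev_\infty\varphi=\ell$ put
\[
\Delta(\varphi)=\kappa\Hol(\varphi)-\Hol'(\varphi)\,\kappa^{\otimes2}.
\]
Since $\Theta$ preserves products, the absolutely convergent sum
\begin{equation}\label{eq:zero}
\sum_\varphi\Delta(\varphi)f(\ev_1\varphi,\ev_2\varphi)
\end{equation}
vanishes for all $f\in\cA\otimes\cA$. We claim that each term vanishes.

The curves are labelled by $W_1\in\ii\fg$. Order the basis $\{e_i\}$ by increasing $s_i$. By Lemma \ref{no:RH}, the difference $X_1^i-W_1^i$ depends only on $W_1^1,\dots,W_1^{i-1}$. Suppose inductively that, for all $f$, the part of \eqref{eq:zero} with given values of these $i-1$ coordinates vanishes. Applying $\pi(\exp\tau e^i)$, $\tau\in\R$, to the first factor of $f$ multiplies its terms by $\exp(\tau W_1^i)$, up to a common non-zero factor. An absolutely convergent almost periodic series determines its coefficients. So the part with a given value of $W_1^i$ vanishes as well, and after $\dim\fg$ steps the claim follows.

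The space $\cA$ is dense and $G_\C$-invariant, so it has no common zero on $S_\C$. Hence $\Delta(\varphi)=0$ for all $\varphi$.

The gerbe $\cG'\otimes\cG^{-1}$ is flat and $M$ is aspherical. This gerbe is therefore classified by a central extension of $\Gamma$ by $U(1)$. The extension consists of the unit vectors in the transgression lines of based loops, multiplied by the holonomy of pairs of pants, and its splittings are the trivializations of the gerbe. By Lemma \ref{no:RH} every pair of pants is homotopic to a curve, so $\Delta=0$ says that $\kappa$ is a splitting. Thus $\kappa$ is induced by an isomorphism $\cG\simeq\cG'$.
\end{proof}
\end{nolabel}

\begin{nolabel}\label{no:classification}
We can now classify all isomorphisms.

\begin{thm*}
Every isomorphism between the theories of $(M,\cG)$ and $(M',\cG')$ is a composite of at most $\dim M$ T-dualities along central circles, followed by a gauge transformation. In particular, two backgrounds have isomorphic theories if and only if they are related by such a chain, and this does not depend on the admissible filtration.
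\end{thm*}

\begin{proof}
Such chains give isomorphisms by \ref{no:iso} and \ref{no:T}. Conversely, let $(\iota,\Theta)$ be an isomorphism. The subspace $\fl=\iota^{-1}(\fg'^*)$ is an abelian Lagrangian ideal of $\fd$. Its image $\fk$ in $\fg$ is an abelian ideal, and $\fl\cap\fg^*$ is the annihilator $\fk^\perp$. We use induction on $\dim\fk$. The case $\fk=0$ is Lemma \ref{no:rigidity}.

We first show that $\fk$ is rational. Put $K=\exp\fk$, and let $\fk_0$ be the span of $\log(\Gamma\cap K)$. This subspace is invariant under $\Gamma$, which is Zariski dense in $G$, so it is an ideal. Let $V\subset L^2(S,\cL)$ be the space of vectors fixed by $\exp\fl$. Then $\Theta V=L^2(M')$, so the elements of $\fd$ acting trivially on $V$ are exactly those of $\fl$.

The sections in $V$ are fixed by $\fk^\perp$, so they are supported on loops with $X\in\ii\fk$. Such a loop has $\gamma\in\Gamma\cap K$, and hence $X\in\ii\fk_0$. Thus $\fk_0^\perp$ acts trivially on $V$. It follows that $\fk_0^\perp\subset\fl\cap\fg^*=\fk^\perp$, and so $\fk_0=\fk$.

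If $\fk\neq0$, then $\Gamma\cap K$ is a non-trivial normal subgroup of the nilpotent group $\Gamma$. It therefore meets the center of $\Gamma$ non-trivially, and that center is central in $G$. So there is a central circle with generator $e_0\in\fk$. Dualize along it, using \ref{no:dual} and \ref{no:T}.

The new ideal $\hat\fg^*$ corresponds to $\fb^*\oplus\R e_0\subset\fd$. This subspace contains $\fk^\perp$. It also contains any lift $e_0+\beta\in\fl$ of $e_0$, since isotropy forces $\beta(e_0)=0$. Its intersection with $\fl$ is thus strictly larger than $\fg^*\cap\fl$. The induction hypothesis therefore applies to $\Theta\sT^{-1}$.
\end{proof}
\end{nolabel}

\section{Mirror symmetry}\label{sec:mirror}

\begin{nolabel}
Let $\cF$ be the free fermion vertex super-algebra generated by $\fd_\C$ with its pairing. The super-symmetric theory has states $\cH\otimes\cF$. Its operator products are the tensor products of $Y_z$ with those of $\cF$, and Theorem \ref{no:main} holds for them with the usual signs. It contains $V^1(\fd)\otimes\cF$, which is the super-affine vertex algebra $V(\fd_{\rm super})$ \cite{Kac}. For the double twisted torus this is the factorization found in \cite[\S2]{AH2}.

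An invariant generalized complex structure on a background is an orthogonal complex structure $\cJ$ on $\fd$ whose two eigenspaces are subalgebras of $\fd_\C$. Let $\{\epsilon_j\}$ and $\{\epsilon^j\}$ be dual bases of these eigenspaces, and let a bar denote the corresponding odd super-current. By Getzler's construction \cite{Get}, in the form recalled in \cite[\S3]{AH2}, the super-field $J=\sum\bar\epsilon^j\bar\epsilon_j$ generates an $N=2$ super-conformal algebra of central charge $3\dim M$.

An isomorphism $(\iota,\Theta)$ extends to the fermions through $\iota$. We call it an \emph{isomorphism of $N=2$ theories} if it sends $J$ to $J'$. The zero mode of $J$ acts on the fermions by $\pm1$ according to the eigenspace, so this happens exactly when $\iota\cJ=\cJ'\iota$. As in \cite{AH2}, a \emph{mirror symmetry} is such an isomorphism between a symplectic structure, possibly with a $B$-field, and a complex structure.
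\end{nolabel}

\begin{nolabel}
Theorem \ref{no:classification} now gives the following.

\begin{cor*}
Two backgrounds with invariant generalized complex structures have isomorphic $N=2$ theories if and only if a chain of T-dualities and a gauge transformation carries one structure to the other. A symplectic nilmanifold which is mirror to a complex nilmanifold, with any flux, is fibered by coisotropic tori.
\end{cor*}

\begin{proof}
Only the last statement remains. Use the notation of \ref{no:classification}. The abelian ideal $\fk$ is rational, so the $K$-orbits are the fibers of a fibration of $M$ by tori. Since $\cJ'$ is of complex type, it preserves $\fg'^*$. Hence $\cJ$ preserves $\fl$. For $\alpha\in\fk^\perp\subset\fl$, the projection of $\cJ\alpha$ to $\fg$ is $\pm\omega^{-1}\alpha$, where $\omega$ is the symplectic form. Thus $\omega^{-1}(\fk^\perp)\subset\fk$, which says that $\fk$ is coisotropic.
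\end{proof}
\end{nolabel}

\begin{ex}
Let $M=T^4$ with one unit of flux along $dx^1dx^2dx^3$. Dualizing the $x^2$-circle gives the Kodaira--Thurston manifold with $H=0$. Up to signs and normalization, $\iota$ is the identification of frames used in \cite[\S4]{AH2}. The complex-symplectic pair studied there is therefore a mirror pair at the level of all operator products, in all winding sectors. On the torus, states of given windings are multiplied by means of a single curve. On the nilmanifold the same product is a sum over non-commuting monodromies.
\end{ex}

\begin{rem}
In \cite{AH1} a metric enters through a Hamiltonian which is quadratic in the currents and is given by a symmetric tensor on $\fd$. An isomorphism matches two such elements of $V^1(\fd)$ exactly when $\iota$ matches the tensors. Theorem \ref{no:classification} therefore classifies the theories together with their Hamiltonians as well.
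\end{rem}

\end{document}
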